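\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\epsilon}{\varepsilon}

\title{A short proof for ordered Ramsey numbers of path powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_n^t$ be the $t$-th power of the monotone path with $n$ vertices, and let $R_<$ stand for the ordered Ramsey number. Gir\~ao, Janzer and Janzer proved that $R_<(P_n^t,K_s)\leq R(s,t)^C\cdot n$ for an absolute constant $C$. We give a short, self-contained proof of this theorem, based on one greedy partition and one application of dependent random choice. It needs no case distinction and yields $R_<(P_n^t,K_s)\leq \binom{s+t}{s}^{11}n$. Their bounds $R_<(P_n^t,K_n)\leq n^{O(t)}$ and, for fixed $t$, $R_<(P_n^t,P_n^t)\leq n^{4+o(1)}$ follow quickly from the same lemmas.
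\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph with a linear order on its vertices, and copies of one ordered graph in another are required to respect the orders. For ordered graphs $G$ and $H$, we write $R_<(G,H)$ for the least $N$ such that each red/blue colouring of the edges of the complete graph on $[N]=\{1,\dots,N\}$ has a red $G$ or a blue $H$. When $G=K_s$ and $H=K_t$, this is the usual Ramsey number $R(s,t)$. The general theory goes back to Conlon, Fox, Lee and Sudakov~\cite{CFLS} and to Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK}.

The path power $P_n^t$ is the ordered graph on $[n]$ whose edges are the pairs at distance at most $t$. For $t=1$, the argument of Erd\H{o}s and Szekeres~\cite{ES} on monotone subsequences shows that $R_<(P_n^1,K_s)=(s-1)(n-1)+1$. For general $t$, Mubayi and Suk~\cite{MS} obtained the bound $O_{s,t}(n\log^{s-2}n)$ and conjectured that the logarithms can be removed. This was confirmed by Gishboliner, Jin and Sudakov~\cite{GJS}, with a bound of the form $s^{O(st)}n$. Gir\~ao, Janzer and Janzer~\cite{GJJ} then showed that the coefficient of $n$ can be taken to be a fixed power of $R(s,t)$. Our purpose is to give a simple proof of their theorem, in the following explicit form.

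\begin{theorem}\label{thm:main}
For all integers $s,t\geq 2$ and $n\geq 1$,
$$R_<(P_n^t,K_s)\leq \binom{s+t}{s}^{11}n\leq R(s,t)^{220}\cdot n.$$
\end{theorem}

\noindent A Ramsey number has to appear here, since a construction from~\cite{GJS} gives $R_<(P_n^t,K_s)>(R(s,t+1)-1)\lfloor (n-1)/t\rfloor$.

The proof in~\cite{GJJ} gives the bound $\binom{s+t}{s}^{300}sn$. It cuts the vertex set into short intervals and builds in each of them a linking structure, called an $(s,t)$-chain. This is the bulk of the work, and it takes two different arguments, for $s>t^2$ and for $s\leq t^2$. The intervals are then compared by means of $s-1$ length functions and an $s$-partite Ramsey lemma. We need none of these steps. Instead we label \emph{arbitrary} vertex sets of a fixed size $M$ by the length of the longest path power leading into them, and partition the graph greedily into such sets, largest label first. The parts may interleave in any way. This freedom is what shortens the proof: the common neighbourhood of a clique may occupy only a small fraction of each part, but we can collect $M$ common neighbours from many parts at once.

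Taking $s=n$ gives a second result of~\cite{GJJ}, which had been conjectured in~\cite{GJS}.

\begin{theorem}\label{thm:clique}
For all integers $n>t\geq 1$, we have $R_<(P_n^t,K_n)\leq n^{23t}$.
\end{theorem}

Running the greedy partition once in each colour also recovers the diagonal bound of~\cite{GJJ}.

\begin{theorem}\label{thm:path}
For every integer $t\geq 1$ and every $\epsilon>0$, we have $R_<(P_n^t,P_n^t)=O_{t,\epsilon}(n^{4+\epsilon})$.
\end{theorem}

\noindent Theorem~\ref{thm:path} is no longer the best bound known. Chen, Chen and Ma~\cite{CCM} proved that, for fixed $r$ and $t$, the $r$-colour ordered Ramsey number of $P_n^t$ is $n^{r+o(1)}$, and they attribute the case $r=2$ to a preprint of Le. We include it so that all three main results of~\cite{GJJ} come from one argument.

Several of our ingredients are borrowed. Labelling by longest paths is the classical proof for $t=1$, and variants of it are used in~\cite{GJS,GJJ}. Growing a path power by passing repeatedly to the common neighbourhood of a small clique is how Dragani\'c et al.~\cite{DDF} treat tournaments. Lemma~\ref{lem:drc} is a standard use of dependent random choice (see~\cite{FS}); both this tool and the density threshold $t/(s+t)$ appear in~\cite[Section~3.1]{GJJ}. Our own contribution is the greedy partition of Lemma~\ref{lem:greedy}, and the observation that it suffices. Its closest relative that we know of is~\cite[Lemma~3.4]{CCM}, where end sets of path powers are packed greedily in rounds, for the diagonal problem, to produce groups with small forward degrees.

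\medskip

Section~\ref{sec:clique} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:clique}, and Section~\ref{sec:path} contains the proof of Theorem~\ref{thm:path}. We end with two questions in Section~\ref{sec:remarks}.

\paragraph{Notation.} A \emph{$t$-clique} is a clique with $t$ vertices. For vertex sets $S$ and $T$, the notation $S<T$ means that all of $S$ precedes all of $T$. A \emph{forward neighbour} of $v$ is a neighbour $w$ with $w>v$, and $d_W^+(v)$ is the number of forward neighbours of $v$ in $W$. The size of a largest independent subset of $W$ is denoted by $\alpha(W)$.

\section{Path power versus clique}\label{sec:clique}

We state three lemmas, deduce the theorems from them, and then prove the lemmas. The first two concern the following notion.

\begin{definition}
A set $U$ of vertices in an ordered graph is \emph{$(M,t)$-stuck} if it has a partition into sets of size $M$, called \emph{blocks}, such that every $t$-clique lying inside a block has fewer than $M$ common forward neighbours in $U$.
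\end{definition}

For $M=t=1$, a stuck set is just an independent set. So the first lemma extends the fact that an ordered graph with no monotone path on $n$ vertices has a large independent set.

\begin{lemma}\label{lem:greedy}
Let $M$ divide $N$, and let $G$ be an ordered graph on $N$ vertices with no copy of $P_n^t$. Then $G$ has an $(M,t)$-stuck set of size at least $N/n$.
\end{lemma}

The second lemma says that stuck sets are sparse, provided that cliques are easy to find.

\begin{lemma}\label{lem:drc}
Let $U$ be an $(M,t)$-stuck set in which any $R$ vertices contain a $t$-clique. If $h$ is a positive integer and $W\subseteq U$ satisfies $|W|\geq M^{1+t/h}$, then
$$\sum_{v\in W}\left(\frac{d_W^+(v)}{|W|}\right)^h\leq \frac{R|U|}{M}.$$
\end{lemma}

The third lemma only serves to express the result in terms of $R(s,t)$. It is a routine estimate, also needed in~\cite{GJJ}, and we prove it for completeness.

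\begin{lemma}\label{lem:compare}
For all $s,t\geq 2$, we have $\binom{s+t}{s}\leq R(s,t)^{20}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compare}, only the first inequality needs proof. Put
$$K=\binom{s+t}{s},\qquad M=K^5,\qquad p=\frac{t}{s+t},\qquad q=\frac{s}{s+t}.$$
Since $\binom ab\geq (a/b)^b$, both $p^t$ and $q^s$ are at least $1/K$. Suppose that some ordered graph on $K^{11}n$ vertices has neither a copy of $P_n^t$ nor an independent set of size $s$. By the Erd\H{o}s--Szekeres bound $R(s,t)\leq K$ (see~\cite{ES}), any $K$ of its vertices contain a $t$-clique. By Lemma~\ref{lem:greedy}, it has an $(M,t)$-stuck set $U$ with $|U|\geq K^{11}$.

Choose $W\subseteq U$ so that $|W|q^{\alpha(W)}$ is as large as possible. Comparing $W$ with $U$ gives
$$|W|\geq |U|q^s\geq |U|/K\geq M^2.$$
For $v\in W$, the set $W'$ of non-neighbours of $v$ in $W\setminus\{v\}$ has $\alpha(W')\leq\alpha(W)-1$, so comparing $W$ with $W'$ gives $|W'|\leq q|W|$. Hence the $i$-th vertex $v$ of $W$ has $d_W^+(v)\geq p|W|-i$. If $i\leq |W|/(s+t)=p|W|/t$, it follows that
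$$\left(\frac{d_W^+(v)}{|W|}\right)^t\geq p^t\left(1-\frac1t\right)^t\geq\frac1{4K}.$$
As $|W|\geq s+t$, there are at least $|W|/(2(s+t))$ such vertices. Lemma~\ref{lem:drc}, with $h=t$ and $R=K$, now yields
$$\frac{|W|}{8(s+t)K}\leq\frac{K|U|}{M}\leq\frac{|W|}{K^3},$$
that is, $K^2\leq 8(s+t)$. But $K\geq\binom{s+t}{2}\geq\frac32(s+t)\geq 6$, so $K^2\geq 9(s+t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
For $t\geq 2$, apply Theorem~\ref{thm:main} with $s=n$ and use $\binom{n+t}{t}\leq (n+1)^t\leq n^{2t}$. For $t=1$, the Ramsey number equals $(n-1)^2+1$.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:greedy}}

\begin{proof}[\unskip\nopunct]
Define the \emph{rank} of a set $B$ of $M$ vertices to be the largest $k\geq 0$ for which there are $t$-cliques $T_1,\dots,T_k$ in $G$ such that
$$T_1<T_2<\dots<T_k<B$$
and any two consecutive sets in this list are completely joined. The union of these cliques contains a copy of $P_{kt}^t$, so all ranks lie in $\{0,1,\dots,n-1\}$.

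Partition $V(G)$ into blocks of size $M$ one block at a time, always taking a set of largest rank among the vertices not yet used. (Ranks are always computed in the whole of $G$.) For some $k$, the union $U$ of the blocks of rank $k$ has size at least $N/n$. When the first of these blocks was chosen, all of $U$ was still unused, so no $M$-element subset of $U$ has rank greater than $k$.

Let $T$ be a $t$-clique in a block $B\subseteq U$, and let $T_1,\dots,T_k$ witness the rank of $B$. If $T$ had a set $B'$ of $M$ common forward neighbours in $U$, then the list $T_1<\dots<T_k<T<B'$ would show that $B'$ has rank at least $k+1$. This is impossible, so $U$ is $(M,t)$-stuck.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:drc}}

\begin{proof}[\unskip\nopunct]
Pick $y_1,\dots,y_h\in W$ independently and uniformly at random, and let $X$ be the set of those $v\in W$ which have all of $y_1,\dots,y_h$ as forward neighbours. The sum in the lemma equals $\mathbb{E}|X|$.

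Fix a block $B$, and let $Z$ be the number of $t$-cliques in $X\cap B$. Removing a vertex from each of them leaves a set with no $t$-clique, so $|X\cap B|\leq R-1+Z$. There are at most $M^t$ cliques of size $t$ in $B$. Each has fewer than $M$ common forward neighbours in $W$, and so lies in $X$ with probability at most $(M/|W|)^h\leq M^{-t}$. Thus $\mathbb{E}Z\leq 1$ and $\mathbb{E}|X\cap B|\leq R$. Now sum over the $|U|/M$ blocks.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:compare}}

\begin{proof}[\unskip\nopunct]
We use the first moment argument of Erd\H{o}s~\cite{E}. By symmetry, assume that $s\geq t$. Let $x=2(s-1)/(t-1)\geq 2$, and take a random graph with $m=\lfloor x^{(t-1)/4}\rfloor$ vertices and edge probability $\rho=x^{-1/2}$. Then $m\rho^{(t-1)/2}\leq 1$. Also $me^{-\rho(s-1)/2}\leq 1$, because $\rho(s-1)/2=(t-1)\sqrt{x}/4$ and $\sqrt x\geq\ln x$. So the expected total number of $t$-cliques and independent sets of size $s$ is less than
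$$\frac{\left(m\rho^{(t-1)/2}\right)^t}{t!}+\frac{\left(me^{-\rho(s-1)/2}\right)^s}{s!}\leq 1.$$
Hence $R(s,t)\geq m+1>x^{(t-1)/4}$. Finally, since $(s+t)/t\leq 2s/t\leq x$ and $e\leq x^{3/2}$,
\[
\binom{s+t}{t}\leq (ex)^t\leq x^{5t/2}\leq x^{5(t-1)}\leq R(s,t)^{20}.\qedhere
\]
\end{proof}

\section{Path power versus path power}\label{sec:path}

Here we find a blue stuck set inside a red stuck set. By Lemma~\ref{lem:drc}, it will be sparse in both colours, which is absurd.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
As $P_n^1\subseteq P_n^2$, we may assume that $t\geq 2$. Set
$$h=\lceil 2t/\epsilon\rceil,\qquad R=\binom{2t}{t}^{11}n,\qquad M=4^{h+2}R,\qquad N=n^3M\left\lceil (nM)^{t/h}\right\rceil,$$
so that $N=O_{t,\epsilon}(n^{4+\epsilon})$. Suppose that a red/blue colouring of the complete graph on $[N]$ has no monochromatic $P_n^t$. By Theorem~\ref{thm:main} with $s=t$, any $R$ vertices contain both a red and a blue $t$-clique.

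Lemma~\ref{lem:greedy} gives a set $U$ which is $(nM,t)$-stuck in the red graph and has $|U|\geq N/n$. Since $M$ divides $|U|$, the same lemma gives a set $W\subseteq U$ which is $(M,t)$-stuck in the blue graph and has
$$|W|\geq |U|/n\geq (nM)^{1+t/h}.$$
Let $r(v)$ and $b(v)$ count the red and blue forward neighbours of $v$ in $W$. We apply Lemma~\ref{lem:drc} to $W\subseteq U$ in red and to $W\subseteq W$ in blue, and obtain
$$\sum_{v\in W}\frac{r(v)^h+b(v)^h}{|W|^h}\leq\frac{R|U|}{nM}+\frac{R|W|}{M}\leq\frac{2R|W|}{M}=\frac{|W|}{8\cdot 4^h}.$$
On the other hand, $|W|$ is even, and each of the first $|W|/2$ vertices $v$ of $W$ has $r(v)+b(v)\geq |W|/2$, hence $\max(r(v),b(v))\geq |W|/4$. So the left-hand side is at least $|W|/(2\cdot 4^h)$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

We have made no effort to optimize the exponents in Theorem~\ref{thm:main}. Since $R(s,t)\leq\binom{s+t}{s}$, it is natural to ask how close one can get to the Erd\H{o}s--Szekeres bound for cliques.

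\begin{problem}
Is $R_<(P_n^t,K_s)\leq\binom{s+t}{s}^{1+o(1)}n$ as $s+t\to\infty$, uniformly in $n$?
\end{problem}

In the proof of Theorem~\ref{thm:path}, the two applications of Lemma~\ref{lem:greedy} cost a factor of $n^2$, just as in the case $t=1$. The remaining factor comes from the size of the red blocks, which must still contain red cliques after we restrict to a $1/n$ fraction of the vertices. The bound $n^{2+o(1)}$ of~\cite{CCM} shows that this loss can be almost entirely avoided. We do not know whether it can be avoided altogether.

\begin{problem}
Is $R_<(P_n^t,P_n^t)=O_t(n^2)$?
\end{problem}

\begin{thebibliography}{10}

\bibitem{BCKK}
M.~Balko, J.~Cibulka, K.~Kr\'al, and J.~Kyn\v{c}l.
\newblock Ramsey numbers of ordered graphs.
\newblock {\em Electronic Journal of Combinatorics}, 27(1):P1.16, 2020.

\bibitem{CCM}
S.~Chen, Y.~Chen, and X.~Ma.
\newblock Folding theory and two Ramsey problems.
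\newblock Preprint, arXiv:2612.50012.

\bibitem{CFLS}
D.~Conlon, J.~Fox, C.~Lee, and B.~Sudakov.
\newblock Ordered Ramsey numbers.
\newblock {\em Journal of Combinatorial Theory, Series B}, 122:353--383, 2017.

\bibitem{DDF}
N.~Dragani\'c, F.~Dross, J.~Fox, A.~Gir\~ao, F.~Havet, D.~Kor\'andi, W.~Lochet, D.~Munh\'a Correia, A.~Scott, and B.~Sudakov.
\newblock Powers of paths in tournaments.
\newblock {\em Combinatorics, Probability and Computing}, 30(6):894--898, 2021.

\bibitem{E}
P.~Erd\H{o}s.
\newblock Some remarks on the theory of graphs.
\newblock {\em Bulletin of the American Mathematical Society}, 53:292--294, 1947.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
\newblock A combinatorial problem in geometry.
\newblock {\em Compositio Mathematica}, 2:463--470, 1935.

\bibitem{FS}
J.~Fox and B.~Sudakov.
\newblock Dependent random choice.
\newblock {\em Random Structures \& Algorithms}, 38:68--99, 2011.

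\bibitem{GJJ}
A.~Gir\~ao, B.~Janzer, and O.~Janzer.
\newblock Ordered Ramsey numbers of powers of paths.
\newblock arXiv:2401.02360, 2024.

\bibitem{GJS}
L.~Gishboliner, Z.~Jin, and B.~Sudakov.
\newblock Ramsey problems for monotone paths in graphs and hypergraphs.
\newblock arXiv:2308.04357, 2023.

\bibitem{MS}
D.~Mubayi and A.~Suk.
\newblock Ramsey numbers of cliques versus monotone paths.
\newblock arXiv:2303.16995, 2023.

\end{thebibliography}

\end{document}
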